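# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR THE KERNEL TEST IN NONSTATIONARY AUTOREGRESSION

Claude

*Autonomous unpublished manuscript*

This paper revisits the kernel test of the random walk hypothesis due to Gao, King, Lu and Tjøstheim. Their main theorem needs a correction: with the Nadaraya–Watson residuals in its printed statement, the statistic tends to $-\infty$ under the null hypothesis. With the residuals of the null model the limit is standard normal, and we give a short, self-contained proof of this under weaker conditions, for all bandwidths $T^{-1/2}\ll h\ll T^{1/2}$. The idea is to reveal the walk in advance on a sparse grid of times. This asymptotically determines the random normalizer, so the ordinary martingale central limit theorem applies. No local time, invariance principle or mixed normal limit theorem is needed.

**1. Introduction.** A standard way to test a regression model is to add up products of residuals at nearby values of the regressor [Zheng (1996)]. For independent data, the conditional variance of this sum is asymptotically deterministic, and normality follows from martingale theory [Hall (1984)]. When the regressor is a random walk, the conditional variance stays random in the limit. In an autoregression there is a second difficulty, because the errors are also the steps of the walk.

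Gao, King, Lu and Tjøstheim (2009a), hereafter GKLT, study the model

$$X_t=g(X_{t-1})+u_t,\qquad t=1,\dots,T,\qquad X_0=0, \tag{1.1}$$

with i.i.d. errors, and the hypothesis

$$H_0:\ X_t=X_{t-1}+u_t\quad\text{for all }t\ge1. \tag{1.2}$$

Their main result, Theorem 2.2, asserts that a self-normalized kernel statistic is asymptotically $N(0,1)$ under $H_0$. It is printed with residuals $X_t-\widehat g(X_{t-1})$, where $\widehat g$ is the Nadaraya–Watson estimate. In that form it is false, as we prove in Section 3. What holds is the same assertion with the null residuals $X_t-X_{t-1}$. This is the statement to which GKLT reduce their theorem [their (2.9)], and most of their appendix is devoted to it.

The closest later work is Wang and Phillips (2012). They use null residuals in a wider framework, which allows estimated parameters and near unit roots, and they assume $Th^2\to\infty$ and $Th^4\log^2T\to0$. Their proof develops weak convergence to self-intersection local time and a joint limit for the martingale and its conditional variance, with part of the work in a supplement. The martingale theorems of Wang (2014, 2015, 2026) give a general route to joint limits of this kind, but they still take the weak limit of the conditional variance as an input. For errors independent of the walk, see Gao, King, Lu and Tjøstheim (2009b) and, for lattice walks, Chen (2008).

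We avoid finding the limit of the variance at all. The paper contributes the following.

(i) It proves the corrected theorem from two short lemmas. The outside results used are Burkholder's inequality, the Efron–Stein inequality and the martingale central limit theorem with limiting variance one.

(ii) It drops the symmetry and differentiability of the error density and the Lipschitz condition on the kernel. It also widens the range of bandwidths to $T^{-1/2}\ll h\ll T^{1/2}$.

(iii) It shows that Nadaraya–Watson residuals may be kept in the denominator, and that in the numerator they make the statistic diverge.

Several ingredients are borrowed. Making the normalizer measurable at time zero is the device of Hall and Heyde (1980), Theorem 3.4. GKLT invoke it with an initial segment of the sample, whereas we use a grid spread over the whole sample. The drift formula for a random walk bridge and the lower bound on self-intersections by the range are classical. Our bound on the drift plays the role of the asymptotic orthogonality condition in Wang (2014), and Lemma A.2 is used as in the mixingale law of large numbers [Andrews (1988)].

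Section 2 proves asymptotic normality. Section 3 treats the nonparametric residuals, and Section 4 concludes. The lemmas are proved in the Appendix, and only the first two are needed for Section 2.

**2. Unit root test with null residuals.** Let $K$ be a kernel, $h=h_T>0$ a bandwidth, and $K_{st}=K((X_{s-1}-X_{t-1})/h)$. Under $H_0$ the null residuals equal $u_t$, and the statistic is

$$L_T(h)=\frac SV,\qquad S=\sum_{1\le s<t\le T}u_sK_{st}u_t,\qquad V^2=\sum_{1\le s<t\le T}u_s^2K_{st}^2u_t^2. \tag{2.1}$$

A statistic is set to zero when its denominator vanishes.

ASSUMPTION 2.1. (i) The $u_t$ are i.i.d. with $E[u_1]=0$ and $0<E[u_1^4]<\infty$. Their characteristic function $\psi$ is integrable.

(ii) $K$ is symmetric and measurable, and $c_2I(|x|\le c_0)\le K(x)\le c_3I(|x|\le c_1)$ for some positive constants $c_0,\dots,c_3$.

(iii) $\sqrt T h\to\infty$ and $h/\sqrt T\to0$.

REMARK 2.1. These conditions follow from Assumption 2.1 of GKLT, which includes $\int|v||\psi(v)|\,dv<\infty$, $T^{3/10}h\to0$ and $T^{1/2-\varepsilon_0}h\to\infty$. The last condition is printed with an upper limit, but must be read as a limit. Otherwise $h=T^{-3}$ would be allowed along a subsequence, and there $P(V=0)\to1$.

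Rescaling $u_t$, $K$ and $h$ by constants, we assume throughout that $E[u_1^2]=1$ and

$$cI(|x|\le c)\le K(x)\le I(|x|\le1)$$

for some $c>0$. We write $\mathcal F_t=\sigma(u_1,\dots,u_t)$ and $\|\cdot\|_p$ for the $L^p$ norm. Constants $C$ depend only on $K$ and the law of $u_1$. Time indices in sums run over $1,\dots,T$ unless stated otherwise.

Put $N=\sqrt Th$, so that $N\to\infty$ and $N/T\to0$. Choose integers $m$ and $\ell$ with

$$N/m\to0,\qquad m/\ell\to0,\qquad \ell/T\to0. \tag{2.2}$$

Define

$$Y_t=\sum_{s<t}u_sK_{st},\qquad Q_t=\sum_{s<t}u_s^2K_{st}^2,\qquad Z_t=Y_t^2-Q_t,$$

and let $Y_t^+$ and $Q_t^+$ be the corresponding sums over $s>t$. Then $S=\sum_tu_tY_t$ and $V^2=\sum_tu_t^2Q_t$, and $Y_t$ and $Q_t$ are $\mathcal F_{t-1}$-measurable. Lemmas A.1 and A.2 below show that, uniformly in $t$,

$$\|Y_t\|_4^2+\|Q_t\|_2\le CN,\qquad E[(Q_t^+)^2\mid\mathcal F_t]\le CN^2, \tag{2.3}$$

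and, for $t>m+1$,

$$\|E[Y_t\mid\mathcal F_{t-m-1}]\|_2=o(\sqrt N),\qquad \|E[Z_t\mid\mathcal F_{t-m-1}]\|_2=o(N). \tag{2.4}$$

Divide time into *blocks* $\{1,\dots,\ell\},\{\ell+1,\dots,2\ell\},\dots$, letting the walk continue past $T$, and put

$$\mathcal G=\sigma(X_\ell,X_{2\ell},\dots).$$

Our first theorem gives the order of $V^2$ and shows that $\mathcal G$ essentially determines it. We say that $W_T$ is *bounded away from zero in probability* if $\lim_{\delta\downarrow0}\limsup_TP(W_T\le\delta)=0$.

THEOREM 2.1. *Let Assumption 2.1 and $H_0$ hold. Then $V^2/(TN)$ is bounded, and bounded away from zero, in probability. Moreover,*

$$V^2-E[V^2\mid\mathcal G]=o_P(TN). \tag{2.5}$$

PROOF. By (2.3), $E[V^2]\le CTN$. For the lower bound, partition the line into intervals of length $ch$, called *cells*. Let $J$ be the number of cells visited by $X_0,\dots,X_{T-1}$. Kolmogorov's inequality gives $\max_{t\le T}|X_t|=O_P(\sqrt T)$, so

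$$J=O_P(\sqrt T/h)=O_P(T/N). \tag{2.6}$$

If $X_{s-1}$ and $X_{t-1}$ lie in the same cell, then $K_{st}\ge c$. By the Cauchy–Schwarz inequality,

$$2V^2+\sum_tu_t^4\ \ge\ c^2\sum_{\text{cells }\Gamma}\Big(\sum_{t:X_{t-1}\in\Gamma}u_t^2\Big)^2\ \ge\ \frac{c^2}{J}\Big(\sum_tu_t^2\Big)^2.$$

The lower bound follows, since $T^{-1}\sum_tu_t^2\to_P1$ and $\sum_tu_t^4=o_P(TN)$.

For (2.5) we use the inequality of Efron and Stein (1981), in the form given by Boucheron, Lugosi and Massart (2013), Theorem 3.1. If $W,W_1,\dots,W_k$ are square integrable functions of $k$ independent random vectors and $W_j$ does not depend on the $j$th vector, then $\operatorname{var}(W)\le\sum_jE(W-W_j)^2$.

Given $\mathcal G$, the blocks of errors are independent, and $(X_{t-1},u_t)$ depends only on the block containing $t$. Take $W=V^2$, and obtain $W_j$ by deleting all terms with an index in block $j$. Then

$$0\le W-W_j\le\sum_{t\in\text{block }j}u_t^2(Q_t+Q_t^+),$$

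so $\|W-W_j\|_2\le C\ell N$ by (2.3). Applying the inequality conditionally gives

$$E[\operatorname{var}(V^2\mid\mathcal G)]\le C\lceil T/\ell\rceil\ell^2N^2=o(T^2N^2).\qquad\square$$

THEOREM 2.2. *Let Assumption 2.1 and $H_0$ hold. Then $L_T(h)\to_DN(0,1)$ as $T\to\infty$.*

PROOF. *Step 1: the sum of squares.* We show that

$$\sum_tu_t^2Y_t^2=V^2+o_P(TN). \tag{2.7}$$

The difference between the sum and $V^2$ is $\sum_tu_t^2Z_t$. Each of its terms has $L^2$ norm at most $CN$. For $t'>t+m$, (2.4) gives, uniformly,

$$E[u_t^2Z_t\,u_{t'}^2Z_{t'}]=E\big[u_t^2Z_t\,E[Z_{t'}\mid\mathcal F_{t'-m-1}]\big]=o(N^2).$$

Hence $E(\sum_tu_t^2Z_t)^2\le CTmN^2+o(T^2N^2)=o(T^2N^2)$, which proves (2.7).

*Step 2: the drift caused by revealing the grid.* Let $\mathcal G_t=\mathcal G\vee\mathcal F_t$. Let $\tau(t)$ be the last time in the block containing $t$, and put $r_t=\tau(t)-t+1$. Given $\mathcal G_{t-1}$, the errors $u_t,\dots,u_{\tau(t)}$ are exchangeable and their sum is known. Therefore

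$$b_t:=E[u_t\mid\mathcal G_{t-1}]=\frac{u_t+\dots+u_{\tau(t)}}{r_t}.$$

We show that

$$E\Big(\sum_tb_tY_t\Big)^2+E\sum_tb_t^2Y_t^2=o(TN). \tag{2.8}$$

The variable $b_{t'}$ is independent of $\mathcal F_{t'-1}$, with mean zero and variance $1/r_{t'}$. So for $t\le t'$, the expectation $E[b_tb_{t'}\mid\mathcal F_{t'-1}]$ equals $1/r_t$ if $t'\le\tau(t)$, and zero otherwise. The left side of (2.8) thus equals

$$2\sum_t\frac1{r_t}\sum_{t'=t}^{\min(\tau(t),T)}E[Y_tY_{t'}].$$

The inner sum has at most $r_t$ terms. They are all $O(N)$ by (2.3), and those with $t'>t+m$ are uniformly $o(N)$ by (2.4). The expression is therefore at most $CN\sum_t\min(1,m/r_t)+o(TN)$. In each block $r_t$ runs through $\ell,\dots,1$, so

$$\sum_t\min(1,m/r_t)\le\sum_t\sqrt{m/r_t}\le2\lceil T/\ell\rceil\sqrt{m\ell}=o(T).$$

This proves (2.8).

*Step 3: the central limit theorem.* We use McLeish (1974), Theorem 2.3: a martingale difference array with $E\max_t\xi_t^2\to0$ and $\sum_t\xi_t^2\to_P1$ satisfies $\sum_t\xi_t\to_DN(0,1)$. The filtrations of different rows need not be related. Put

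$$U^2=E[V^2\mid\mathcal G]+T^{3/4}N,\qquad \xi_t=\frac{(u_t-b_t)Y_t}{U}.$$

Since $U$ is $\mathcal G_0$-measurable, the $\xi_t$ are martingale differences for $\{\mathcal G_t\}$. Theorem 2.1 gives $U/V\to_P1$ and $TN/U^2=O_P(1)$. By (2.7), (2.8) and the triangle inequality in $\mathbb R^T$, it follows that $\sum_t\xi_t^2\to_P1$. Also, $u_t-b_t$ is independent of $Y_t$ and has bounded fourth moment, so

$$E\max_t\xi_t^2\le\frac{\big(\sum_tE[(u_t-b_t)^4Y_t^4]\big)^{1/2}}{T^{3/4}N}\le CT^{-1/4}.$$

Hence $\sum_t\xi_t\to_DN(0,1)$. Using (2.8) once more,

$$\frac SV=\frac UV\Big(\sum_t\xi_t+\frac1U\sum_tb_tY_t\Big)\to_DN(0,1).\qquad\square$$

**3. Nonparametric residuals and asymptotic theory.** We now turn to the statistic as printed in GKLT. Let

$$D_t=\sum_sK_{st},\qquad \widehat g(X_{t-1})=\frac1{D_t}\sum_sK_{st}X_s,\qquad \widehat u_t=X_t-\widehat g(X_{t-1}).$$

Define $\widehat S$, $\widehat V$ and $\widehat L_T(h)=\widehat S/\widehat V$ by putting $\widehat u_t$ in place of $u_t$ in (2.1). Under $H_0$ we have $\widehat u_t=u_t-e_t$, where

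$$e_t=\bar u_t+\beta_t,\qquad \bar u_t=\frac1{D_t}\sum_sK_{st}u_s,\qquad \beta_t=\frac1{D_t}\sum_sK_{st}(X_{s-1}-X_{t-1}).$$

Note that $|\beta_t|\le h$.

THEOREM 3.1. *Let Assumption 2.1 and $H_0$ hold, and let $Th^6\to0$.*

(i) *We have $\widehat V/V\to_P1$, and hence $S/\widehat V\to_DN(0,1)$.*

(ii) *We have $\widehat L_T(h)\to_P-\infty$.*

Since $T^{3/10}h\to0$ implies $Th^6\to0$, the theorem applies under the conditions of GKLT. Normal errors, the uniform kernel and $h=T^{-3/10}/\log T$ give a concrete counterexample to the printed statement, under either reading in Remark 2.1. Of the three claims (2.9)–(2.11) on which the proof in GKLT rests, the first and third are true, and (2.10) fails.

PROOF OF THEOREM 3.1. (i) The quantities $V$ and $\widehat V$ are the Euclidean norms of the arrays $(K_{st}u_su_t)_{s<t}$ and $(K_{st}\widehat u_s\widehat u_t)_{s<t}$. These arrays differ by $K_{st}(e_se_t-e_su_t-u_se_t)$. For any real sequences $p_t$ and $q_t$, the Cauchy–Schwarz inequality and $K_{st}^2\le K_{st}$ give

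$$\sum_{s,t}K_{st}^2p_s^2q_t^2\le\Big(\sum_tD_tp_t^4\Big)^{1/2}\Big(\sum_tD_tq_t^4\Big)^{1/2}.$$

Lemma A.3 gives $\sum_tD_tu_t^4=O_P(TN)$ and $\sum_tD_te_t^4=o_P(TN)$. Thus $\widehat V-V=o_P(\sqrt{TN})$, and (i) follows from Theorems 2.1 and 2.2.

(ii) Expanding the products and removing the diagonal,

$$2\widehat S=2S+\sum_{s,t}K_{st}e_se_t-2\sum_tD_t\bar u_te_t+K(0)\sum_t(2u_te_t-e_t^2).$$

Here $S=o_P(T)$ because $E[S^2]\le CTN$. The last sum is $o_P(T)$ because $\sum_te_t^2=o_P(T)$, by Lemma A.3. Now use $\sum_{s,t}K_{st}e_se_t\le\sum_tD_te_t^2$ and $e_t^2-2\bar u_te_t=\beta_t^2-\bar u_t^2$ to obtain

$$2\widehat S\le-\sum_tD_t\bar u_t^2+h^2\sum_tD_t+o_P(T).$$

By Lemma A.3, the middle term is $O_P(h^2TN)=o_P(T)$. Lemma A.4 then shows that $-\widehat S/T$ is bounded away from zero in probability. By (i) and Theorem 2.1, $\widehat V=o_P(T)$ and $P(\widehat V>0)\to1$. This proves (ii). □

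**4. Conclusion and extensions.** The kernel unit root test has a standard normal limit when its numerator is built from null residuals. To prove this, it is enough to know that the normalizer is not too small and is determined by a sparse sample of the walk. Its limiting distribution plays no part.

We have not treated the dependent innovations and estimated parameters covered by Wang and Phillips (2012). With dependent innovations, the exchangeability in Step 2 and the conditional independence of the blocks would need substitutes. Nor have we examined the bootstrap and power results of GKLT, whose proofs rely on their printed Theorem 2.2.

## APPENDIX

Assumption 2.1 and $H_0$ are in force throughout. Since $\psi$ is integrable, $u_1$ has a density. Hence there are $\delta>0$ and $\rho<1$ such that $|\psi(v)|\le e^{-v^2/4}$ for $|v|\le\delta$, and $|\psi(v)|\le\rho$ otherwise. By Fourier inversion, the density $f_n$ of $X_n$ satisfies

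$$\sup_xf_n(x)\le\int|\psi(v)|^n\,dv\le Cn^{-1/2},\qquad n\ge1. \tag{A.1}$$

For a fixed level $x$, put $k_s(x)=K((X_{s-1}-x)/h)$ and

$$F_n(x)=\sum_{s=1}^nu_sk_s(x),\qquad A_n(x)=\sum_{s=1}^nu_s^2k_s(x)^2.$$

Then $F_n(x)$ is a martingale in $n$, while $Y_t=F_{t-1}(X_{t-1})$ and $Q_t=A_{t-1}(X_{t-1})$. The next two lemmas pass from a fixed level to the random level $X_{t-1}$ by averaging over the most recent steps of the walk. Write $a_n=1+h\sqrt n$, so that $a_T\le2N$ for large $T$.

LEMMA A.1. *For $1\le n,t\le T$,*

$$\int E[F_n(x)^4+A_n(x)^2]\,dx\le Cnha_n, \tag{A.2}$$

$$E[(Y_t^+)^4+(Q_t^+)^2\mid\mathcal F_t]\le Ca_T^2, \tag{A.3}$$

$$\|Y_t\|_4^2+\|Q_t\|_2\le Ca_t. \tag{A.4}$$

PROOF. By (A.1), for $0\le r<n$ and every $x$,

$$\sum_{s=r+1}^nE[k_s(x)\mid\mathcal F_r]\le1+Ch\sum_{j=1}^nj^{-1/2}\le Ca_n. \tag{A.5}$$

Expanding the square, conditioning on the earlier index and using $0\le k_s\le1$, we obtain $E[A_n(x)^2]\le Ca_nE[A_n(x)]$. Burkholder's inequality [Hall and Heyde (1980), Theorem 2.10] states that $E(\sum d_s)^4\le CE(\sum d_s^2)^2$ for martingale differences $d_s$. Therefore

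$$E[F_n(x)^4+A_n(x)^2]\le Ca_n\sum_{s=1}^nE[k_s(x)].$$

Integration over $x$ gives (A.2). By (A.5), the right side is also at most $Ca_n^2$ for every $x$. Applying this to the walk restarted at time $t$, with $x=-u_t$, gives (A.3).

For (A.4), set aside the term $s=t-1$, whose norm is bounded. Group the other indices according to $n<t-s\le2n$, for $n=1,2,4,\dots$ less than $t$. A group has some number $j\le n$ of indices. Its contributions to $Y_t$ and $Q_t$ are distributed as $F_j(X_{j+n})$ and $A_j(X_{j+n})$. Given $\mathcal F_j$, the density of $X_{j+n}$ is at most $Cn^{-1/2}$, so (A.2) yields

$$E[F_j(X_{j+n})^4+A_j(X_{j+n})^2]\le Ch\sqrt n\,a_t.$$

These bounds grow geometrically from group to group. By Minkowski's inequality,

$$\|Y_t\|_4\le C+C(h\sqrt t\,a_t)^{1/4},\qquad \|Q_t\|_2\le C+C(h\sqrt t\,a_t)^{1/2},$$

which gives (A.4). □

LEMMA A.2. *The estimates (2.4) hold uniformly for $m+1<t\le T$.*

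PROOF. Put $n=t-m-1$ and $G_n=F_n^2-A_n$. Separating the last $m$ terms, write

$$Y_t=F_n(X_{n+m})+Y',\qquad Q_t=A_n(X_{n+m})+Q'.$$

Then

$$Z_t=G_n(X_{n+m})+2Y_tY'-(Y')^2-Q'.$$

The pair $(Y',Q')$ is distributed as $(Y_{m+1},Q_{m+1})$, so (A.4) gives $\|Y'\|_4^2+\|Q'\|_2\le Ca_{m+1}=o(N)$. In proving (2.4), we may therefore replace $Y_t$ by $F_n(X_{n+m})$ and $Z_t$ by $G_n(X_{n+m})$.

Let $\Lambda$ be either $F_n$ or $G_n$. In both cases $\Lambda(x)=\sum_{s\le n}u_sk_s(x)w_s(x)$, where $w_s(x)$ is $\mathcal F_{s-1}$-measurable: it equals $1$ in the first case and $2F_{s-1}(x)$ in the second. If $|x-y|>2h$, then $k_s(x)k_s(y)=0$ for every $s$, so $E[\Lambda(x)\Lambda(y)]=0$. The Fourier transform $\widetilde\Lambda(v)=\int e^{-ivx}\Lambda(x)\,dx$ consequently satisfies

$$E|\widetilde\Lambda(v)|^2\le\iint_{|x-y|\le2h}\frac{E[\Lambda(x)^2]+E[\Lambda(y)^2]}2\,dx\,dy=4h\int E[\Lambda(x)^2]\,dx.$$

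Fourier inversion for $f_m$ gives

$$E[\Lambda(X_{n+m})\mid\mathcal F_n]=\int\Lambda(x)f_m(x-X_n)\,dx=\frac1{2\pi}\int\widetilde\Lambda(v)e^{ivX_n}\psi(v)^m\,dv.$$

By Minkowski's inequality and (A.1),

$$\big\|E[\Lambda(X_{n+m})\mid\mathcal F_n]\big\|_2^2\le\frac{Ch}m\int E[\Lambda(x)^2]\,dx.$$

For $\Lambda=F_n$ the integral is at most $2Th$, so the bound is $CN^2/m=o(N)$. For $\Lambda=G_n$ the integral is at most $CThN$ by (A.2), so the bound is $CN^3/m=o(N^2)$. □

The proofs of Theorems 2.1 and 2.2 are now complete. The remaining lemmas serve only Theorem 3.1. In them we write

$$R_t=D_t\bar u_t=Y_t+K(0)u_t+Y_t^+.$$

By Lemma A.1, $E[R_t^4]\le CN^2$.

LEMMA A.3. *If $h\to0$, then $\|D_t\|_2+E[D_tu_t^4]\le CN$ uniformly in $t$, and*

$$\sum_tD_te_t^4=o_P(TN),\qquad \sum_te_t^2=o_P(T).$$

PROOF. The bounds for $A_n$, $Q_t$ and $Q_t^+$ in Lemma A.1 hold, with the same proof, when the summands $u_s^2k_s(x)^2$ are replaced by $k_s(x)$. This gives $\|D_t\|_2\le CN$. Since $\sum_{s<t}K_{st}$ is independent of $u_t$, it also gives $E[D_t\mid u_t]\le CN$, and hence $E[D_tu_t^4]\le CN$.

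Next we use a covering argument of the kind in Stone (1977). If a cell contains $\nu$ of the points $X_{t-1}$, then $D_t\ge c\nu$ for each of them. Each cell therefore contributes at most $1/c$ to $\sum_t1/D_t$. An interval of length $2h$ meets a bounded number of cells. With (2.6), this gives

$$\sum_t\frac1{D_t}=O_P(T/N),\qquad \max_s\sum_t\frac{K_{st}}{D_t}\le C.$$

Jensen's inequality now yields $\sum_t\bar u_t^4\le C\sum_su_s^4=O_P(T)$. Splitting according to whether $D_t\le\sqrt N$,

$$\sum_tD_t\bar u_t^4\le\sqrt N\sum_t\bar u_t^4+N^{-3/2}\sum_tR_t^4=O_P(T\sqrt N).$$

Also $\sum_tD_t\beta_t^4\le h^4\sum_tD_t=o_P(TN)$. Hence $\sum_tD_te_t^4=o_P(TN)$. Finally,

$$\sum_te_t^2\le\Big(\sum_tD_te_t^4\Big)^{1/2}\Big(\sum_t\frac1{D_t}\Big)^{1/2}=o_P(T).\qquad\square$$

LEMMA A.4. *If $h\to0$, then $T^{-1}\sum_tD_t\bar u_t^2$ is bounded away from zero in probability.*

PROOF. The Cauchy–Schwarz inequality gives

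$$\Big(\sum_tY_tR_t\Big)^2\le\Big(\sum_tD_t\bar u_t^2\Big)\Big(\sum_tD_tY_t^2\Big).$$

The last factor is $O_P(TN^2)$ by Lemmas A.1 and A.3. By Theorem 2.1, it is enough to show that $\sum_tY_tR_t=V^2+o_P(TN)$. We have

$$\sum_tY_tR_t=\sum_tY_t^2+\sum_su_s\gamma_s,\qquad \gamma_s=\sum_{t\le s}K_{st}Y_t.$$

The martingale $\sum_t(u_t^2-1)Y_t^2$ has variance $O(TN^2)$. Thus (2.7) gives $\sum_tY_t^2=V^2+o_P(TN)$.

Each $\gamma_s$ is $\mathcal F_{s-1}$-measurable, and $|\gamma_s|\le D_s\max_t|Y_t|$. Therefore

$$\sum_s\gamma_s^2\le\Big(\sum_tY_t^4\Big)^{1/2}\sum_sD_s^2=O_P(T^{3/2}N^3)=O_P(hT^2N^2)=o_P(T^2N^2).$$

Fix $\varepsilon>0$, and stop the martingale $\sum_su_s\gamma_s$ just before the partial sums of $\gamma_s^2$ exceed $\varepsilon^3T^2N^2$. Chebyshev's inequality gives

$$P\Big(\Big|\sum_su_s\gamma_s\Big|>\varepsilon TN\Big)\le\varepsilon+P\Big(\sum_s\gamma_s^2>\varepsilon^3T^2N^2\Big)=\varepsilon+o(1).$$

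Hence $\sum_su_s\gamma_s=o_P(TN)$, as required. □

## REFERENCES

Andrews, D. W. K. (1988). Laws of large numbers for dependent non-identically distributed random variables. *Econometric Theory* **4** 458–467.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities: A Nonasymptotic Theory of Independence*. Oxford Univ. Press, Oxford.

Chen, X. (2008). Limit laws for the energy of a charged polymer. *Ann. Inst. H. Poincaré Probab. Statist.* **44** 638–672.

Efron, B. and Stein, C. (1981). The jackknife estimate of variance. *Ann. Statist.* **9** 586–596.

Gao, J., King, M., Lu, Z. and Tjøstheim, D. (2009a). Specification testing in nonlinear and nonstationary time series autoregression. *Ann. Statist.* **37** 3893–3928. arXiv:0911.3736.

Gao, J., King, M., Lu, Z. and Tjøstheim, D. (2009b). Nonparametric specification testing for nonlinear time series with nonstationarity. *Econometric Theory* **25** 1869–1892.

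Hall, P. (1984). Central limit theorem for integrated square error of multivariate nonparametric density estimators. *J. Multivariate Anal.* **14** 1–16.

Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press, New York.

McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* **2** 620–628.

Stone, C. J. (1977). Consistent nonparametric regression. *Ann. Statist.* **5** 595–620.

Wang, Q. (2014). Martingale limit theorem revisited and nonlinear cointegrating regression. *Econometric Theory* **30** 509–535.

Wang, Q. (2015). *Limit Theorems for Nonlinear Cointegrating Regression*. World Scientific, Singapore.

Wang, Q. (2026). Limit theorems for a class of martingale arrays with applications in nonlinear cointegrating regression. arXiv:2608.10322.

Wang, Q. and Phillips, P. C. B. (2012). A specification test for nonlinear nonstationary models. *Ann. Statist.* **40** 727–758.

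Zheng, J. X. (1996). A consistent test of functional form via nonparametric estimation techniques. *J. Econometrics* **75** 263–289.
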